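\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{caption,subcaption}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\df}{\textbf}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}

\title{Five Moves from Two Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{tangle} rearranges a row of $n$ elements in rounds, each round
exchanging some disjoint pairs of neighbours. A \textit{move} of an element is
a maximal run of rounds in which it travels in one direction without stopping.
Bereg, Holroyd, Nachmanson and Pupyrev showed that every permutation can be
achieved with at most $5$ moves per element, and also with at most $4n$ moves
altogether. We give short, self-contained proofs of both theorems, by deleting
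swaps from tangles that reverse the row. For the first, we write the
permutation as a product of two involutions, and start the elements in
directions given by a $2$-colouring of the union of the two matchings. Each
element then turns twice at the ends of the row, and at most once for each
involution.
\end{abstract}

\maketitle

\section{Introduction}

Write elements of the symmetric group $S_n$ as rows
$\pi=[\pi(1),\ldots,\pi(n)]$, and multiply them as functions, from right to
left. A \df{swap} exchanges two neighbouring entries of a row. A \df{tangle}
is a finite sequence of rows, each obtained from the one before by a set of
disjoint swaps. It \df{performs} $\pi$ if it leads from $\id=[1,\ldots,n]$ to
$\pi$, so that element $i$ travels from position $i$ to position
$\pi^{-1}(i)$. When the rows are listed down the page, joining the successive
copies of $i$ gives a polygonal curve, \df{path} $i$. Its maximal straight
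pieces that are not vertical are its \df{moves}. Figure~\ref{f:paths} shows an
example.

Our main purpose is to give a simpler proof of the following result of Bereg,
Holroyd, Nachmanson and Pupyrev \cite[Theorem~1]{moves}.

\begin{theorem}\label{five}
Every $\pi\in S_n$ is performed by some tangle in which no path has more than
$5$ moves.
\end{theorem}

The idea is to treat the paths as billiard balls in a strip. In $n$ units of
time, each ball bounces off a wall once and crosses every other ball. Deleting
a crossing makes two balls rebound and trade trajectories. Two such periods
therefore allow us to apply two involutions, and hence any permutation. The
difficulty is that a ball which changes trajectory might hit a wall twice in
one period. This cannot happen if the two trading balls began the period in
opposite directions. We can prescribe the directions by staggering the
starting times, and one choice suits both involutions because a union of two
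matchings is bipartite.

The same picture gives the other main upper bound of \cite{moves}, namely $4n$
moves in total. The \df{depth} of a tangle is its number of rows minus one.

\begin{theorem}\label{total}
Every $\pi\in S_n$ is performed by some tangle of depth at most $n$ that has
no more than $4n-2$ moves altogether.
\end{theorem}

Our tangles for Theorem~\ref{five} can be taken to have depth less than
$5n/2$. The depth bounds given in \cite{moves} are $3n$ for the first theorem
and $7n/4$ for the second.

\begin{figure}
\centering
\begin{subfigure}[t]{.3\textwidth}
\centering
\begin{tikzpicture}[x=.45cm,y=-.45cm]
\path (0,-.8) rectangle (6,17.8);
\fill[blue!12] (0,3)--(1,4)--(4,1)--(6,3)--(6,9)--(5,10)--(2,7)--(0,9)--cycle;
\draw[gray] (0,.5)--(0,16.5) (6,.5)--(6,16.5);
\draw[dashed] (0,3)--(1,4)--(4,1)--(6,3) node[right]{$h$};
\draw[dashed] (0,9)--(2,7)--(5,10)--(6,9) node[right]{$h^*$};
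\draw[thick] (.5,3.5)--(0,4)--(5.5,9.5);
\draw[thick] (1.5,3.5)--(6,8)--(4.5,9.5);
\draw[thick] (3.5,1.5)--(6,4)--(2.5,7.5);
\draw[thick] (4.5,1.5)--(0,6)--(1.5,7.5);
\draw[thick] (5.5,2.5)--(0,8)--(.5,8.5);
\draw[ultra thick,red] (2.5,2.5)--(6,6)--(3.5,8.5);
\end{tikzpicture}
\caption{The tracks of a reverser.}\label{f:tracks}
\end{subfigure}
\hfill
\begin{subfigure}[t]{.3\textwidth}
\centering
\begin{tikzpicture}[x=.45cm,y=-.45cm]
\path (0,-.8) rectangle (6,17.8);
\fill[blue!12] (0,3)--(1,4)--(4,1)--(6,3)--(6,9)--(5,10)--(2,7)--(0,9)--cycle;
\fill[orange!20] (0,9)--(2,7)--(5,10)--(6,9)--(6,15)--(4,13)--(1,16)--(0,15)--cycle;
\draw[gray] (0,.5)--(0,16.5) (6,.5)--(6,16.5);
\draw[dashed] (0,3)--(1,4)--(4,1)--(6,3) node[right]{$h$};
\draw[dashed] (0,9)--(2,7)--(5,10)--(6,9) node[right]{$h^*$};
\draw[dashed] (0,15)--(1,16)--(4,13)--(6,15) node[right]{$h^{**}$};
\draw[thick] (.5,3.5)--(0,4)--(3,7)--(0,10)--(3.5,13.5);
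\draw[thick] (1.5,3.5)--(2,4)--(0,6)--(6,12)--(4.5,13.5);
\draw[thick] (3.5,1.5)--(6,4)--(3,7)--(6,10)--(2,14)--(2.5,14.5);
\draw[thick] (4.5,1.5)--(2,4)--(6,8)--(3,11)--(6,14)--(5.5,14.5);
\draw[thick] (5.5,2.5)--(4,4)--(6,6)--(0,12)--(2,14)--(.5,15.5);
\draw[ultra thick,red] (2.5,2.5)--(4,4)--(0,8)--(3,11)--(0,14)--(1.5,15.5);
\foreach \x/\y in {4/4,2/4,3/7,3/11,2/14}
  \filldraw[fill=white] (\x,\y) circle (2.5pt);
\end{tikzpicture}
\caption{Rays in two matching gadgets.}\label{f:rays}
\end{subfigure}
\hfill
\begin{subfigure}[t]{.3\textwidth}
\centering
\begin{tikzpicture}[x=.45cm,y=-.45cm]
\path (0,-.8) rectangle (6,17.8);
\draw[thick] (.5,.5)node[above]{$1$}--(.5,4.5)--(2.5,6.5)--(2.5,7.5)
 --(.5,9.5)--(.5,10.5)--(3.5,13.5)--(3.5,16.5)node[below]{$1$};
\draw[thick] (1.5,.5)node[above]{$2$}--(1.5,4.5)--(.5,5.5)--(.5,6.5)
 --(5.5,11.5)--(5.5,12.5)--(4.5,13.5)--(4.5,16.5)node[below]{$2$};
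\draw[thick] (3.5,.5)node[above]{$4$}--(3.5,1.5)--(5.5,3.5)--(5.5,4.5)
 --(3.5,6.5)--(3.5,7.5)--(5.5,9.5)--(5.5,10.5)--(2.5,13.5)
 --(2.5,16.5)node[below]{$4$};
\draw[thick] (4.5,.5)node[above]{$5$}--(4.5,1.5)--(2.5,3.5)--(2.5,4.5)
 --(5.5,7.5)--(5.5,8.5)--(3.5,10.5)--(3.5,11.5)--(5.5,13.5)
 --(5.5,16.5)node[below]{$5$};
\draw[thick] (5.5,.5)node[above]{$6$}--(5.5,2.5)--(4.5,3.5)--(4.5,4.5)
 --(5.5,5.5)--(5.5,6.5)--(.5,11.5)--(.5,12.5)--(1.5,13.5)--(1.5,14.5)
 --(.5,15.5)--(.5,16.5)node[below]{$6$};
\draw[ultra thick,red] (2.5,.5)node[above]{$3$}--(2.5,2.5)--(3.5,3.5)
 --(3.5,4.5)--(.5,7.5)--(.5,8.5)--(2.5,10.5)--(2.5,11.5)--(.5,13.5)
 --(.5,14.5)--(1.5,15.5)--(1.5,16.5)node[below]{$3$};
\end{tikzpicture}
\caption{The paths of the same tangle.}\label{f:paths}
\end{subfigure}
\caption{The construction for $\pi=[6,3,4,1,2,5]$. Here $\pi^{-1}=\tau\cdot\sigma$
with $\sigma=(1\,4)(2\,5)(3\,6)$ and $\tau=(1\,3)(2\,6)$. Cuts are dashed, and
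deleted swaps are circled. Path $3$ has $5$ moves.}
\end{figure}

\subsection*{Background}

The study of tangles with few moves began in \cite{corners}. Later papers such
as \cite{firman,baumann} concern depth and feasibility, and we know of no
earlier proof of Theorem~\ref{five} other than that of \cite{moves}. That
proof combines a splitter, two matrix gadgets and two reflectors. It
identifies the permutations performed by reflectors through pattern avoidance,
shows that they can make any permutation cyclic, solves a conjugacy equation,
and then adjusts the construction for odd $n$. The bound $4n$ uses a further,
recursive construction. None of these steps is needed here. We do retain two
ideas from \cite{moves}: omitting the swaps of a matching, as in the matrix
gadget, and fitting gadgets together so that moves continue across their
boundaries. Omitted swaps also occur as the elbows of pipe dreams \cite{bb}.

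Several other ingredients are well known. With a level upper boundary, our
reverser is the odd-even transposition network \cite[\S5.3.4]{knuth}, or the
plain hunt of bell ringers. General reversers correspond to reduced words
adapted to an orientation of a path; see \cite{bedard}. Cuts, and the region
between a cut and its glide reflection, appear in the work of Pilaud and
Pocchiola \cite{pp}. Factorization into two involutions is classical, and was
applied to routing by Alon, Chung and Graham \cite{acg}. The deletion argument
for Theorem~\ref{total} is close to a theorem of Dyer \cite{dyer}, which
computes reflection length by deleting letters from a reduced word. What we
add for Theorem~\ref{five} is the choice of the cut from a $2$-colouring of
the involutions, and the resulting count of bounces. The proofs do not depend
on any of the cited results.

\subsection*{Further notation and conventions}

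We work in the strip $0\le x\le n$ of the $(x,t)$-plane, with time $t$
increasing downward. Its \df{walls} are the lines $x=0$ and $x=n$, and
\df{column} $i$ is the part with $i-1\le x\le i$. Position $i$ is drawn in the
middle of column $i$. A swap located at $(x,t)\in\ZZ^2$ exchanges the entries
in positions $x$ and $x+1$ between times $t-\frac12$ and $t+\frac12$. Paths
are extended vertically before the first row and after the last.

A \df{node} is an integer point $(x,t)$ of the strip with $x+t$ even. Swaps at
distinct nodes with the same $t$ are disjoint, so any finite set of nodes off
the walls is the set of swaps of a tangle. We use only tangles of this kind.
The reverse permutation is $\rev(i)=n+1-i$. An \df{involution} is a
permutation whose square is $\id$.

\subsection*{Organization of the paper}

Section~\ref{s:gadgets} sets up the billiard picture and builds the gadgets.
Theorem~\ref{five} is deduced in Section~\ref{s:five}, and
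Theorem~\ref{total} in Section~\ref{s:total}.

\section{Gadgets}\label{s:gadgets}

\subsection{Rays and cuts}

A \df{walk} is a two-way infinite curve that passes from node to node by steps
$(\pm1,1)$. A \df{ray} of a tangle is a walk that goes straight through every
swap it meets, and turns, or \df{bounces}, at every other node it meets. Thus
a ray passes between columns $x$ and $x+1$ at a swap $(x,t)$, and otherwise
keeps its column. This is also the rule for paths. So there are $n$ rays, and
we number them so that joining the midpoints of the steps of ray $i$ gives
path $i$; compare Figures~\ref{f:rays} and~\ref{f:paths}. The moves of the
path correspond to the maximal runs of swaps among the successive nodes of the
ray.

A \df{cut} is a function $h:\{0,\ldots,n\}\to\ZZ$ such that $x+h(x)$ is always
odd, and the \df{slope} $h(i)-h(i-1)$ in each column $i$ is $\pm1$. Any
sequence of $n$ signs occurs as the slopes of a cut. We interpolate linearly,
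and identify $h$ with the zigzag curve $t=h(x)$, which contains no node.

\begin{lemma}\label{cut}
A walk meets a cut exactly once, at the midpoint of a step. This step goes
right if the cut has slope $-1$ there, and left if it has slope $+1$.
\end{lemma}

\begin{proof}
Along the walk, $t-h(x)$ runs from $-\infty$ to $\infty$, and it is odd at
nodes. It is constant on a step parallel to the cut in that column, and
increases by $2$ on a perpendicular step. So it vanishes just once, halfway
along a perpendicular step.
\end{proof}

Suppose that all swaps of a tangle lie between two cuts $g\le h$. Then ray $i$
meets $g$ in column $i$, and meets $h$ in the column where path $i$ ends.
Since successive runs of swaps are separated by bounces,
\begin{equation}\label{count}
\#\{\text{moves of path }i\}\le
1+\#\{\text{bounces of ray $i$ between the cuts}\}.
\end{equation}

\subsection{Reverser}

Given a cut $h$, reflect it from left to right and lower it by $n$, to obtain
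\[
h^*(x):=h(n-x)+n.
\]
This is again a cut, and $h^*\ge h$ because values of $h$ differ by at most
$n$. The \df{reverser} below $h$ is the tangle with a swap at every node
between $h$ and $h^*$ that is not on a wall. We call the part of its ray $i$
between these cuts \df{track} $i$; see Figure~\ref{f:tracks}.

\begin{lemma}\label{reverser}
Track $i$ bounces exactly once, and ends in column $\rev(i)$. Any two tracks
cross at some swap.
\end{lemma}

\begin{proof}
Let track $i$ start at $(x,t)$, where $x=i-\frac12$. Follow the walk through
this point that turns only at the walls. In $n$ units of time it turns exactly
once and reaches $(n-x,t+n)$, which lies on $h^*$ in column $\rev(i)$. By
Lemma~\ref{cut} it stays between the cuts meanwhile, so all the nodes it
visits off the walls are swaps. Hence this piece of the walk is track $i$. Any
two tracks end in the opposite order from that in which they start, so some
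swap exchanges them.
\end{proof}

\subsection{Matching gadget}

Say that an involution $\sigma\in S_n$ \df{fits} a cut $h$ if, for every
$2$-cycle $(i\,j)$ of $\sigma$, the slopes of $h$ in columns $i$ and $j$ are
opposite. In this case we form the \df{matching gadget} for $\sigma$ below $h$
from the reverser: for each $2$-cycle $(i\,j)$, delete one swap at which
tracks $i$ and $j$ cross.

\begin{lemma}\label{matching}
Ray $i$ of the matching gadget bounces at most twice between $h$ and $h^*$,
and meets $h^*$ in column $\rev(\sigma(i))$.
\end{lemma}

\begin{proof}
If $\sigma(i)=i$ then the ray follows track $i$, and Lemma~\ref{reverser}
applies. Otherwise let $j=\sigma(i)$, and let $v$ be the deleted crossing of
tracks $i$ and $j$. No other swap was deleted from either track. So the ray
follows track $i$ to $v$, bounces there, and follows track $j$ to column
$\rev(j)$.

By Lemma~\ref{cut}, the two tracks start in opposite directions. They also
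have opposite directions at $v$, since they cross there. Each has just one
bounce, so either both bounce before $v$ or both bounce after $v$. In either
case the ray inherits exactly one of these two bounces.
\end{proof}

\section{Bounded moves per path}\label{s:five}

\begin{proof}[Proof of Theorem~\ref{five}]
Write $\pi^{-1}=\tau\cdot\sigma$ with $\sigma$ and $\tau$ involutions: on each
cycle $(c_0\,c_1\,\cdots\,c_{\ell-1})$ of $\pi^{-1}$, put $\sigma(c_k)=c_{-k}$
and $\tau(c_k)=c_{1-k}$, with indices modulo $\ell$. The $2$-cycles of
$\sigma$ and of $\tau$ form two matchings on $\{1,\ldots,n\}$. Their union is
bipartite, since any cycle in it alternates between them. Colour it properly
with $\pm1$, and take a cut $h$ whose slope in column $i$ is the colour of
$i$. Then both $\sigma$ and $\tau$ fit $h$. The slope of $h^*$ in column
$\rev(i)$ is minus that of $h$ in column $i$, so the involution
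$\tau':=\rev\cdot\tau\cdot\rev$ fits $h^*$.

Take the union of the matching gadget for $\sigma$ below $h$ and the matching
gadget for $\tau'$ below $h^*$, as in Figure~\ref{f:rays}. Each ray of the
union follows a ray of the first gadget from $h$ to $h^*$, and then a ray of
the second from $h^*$ to $h^{**}$. By Lemma~\ref{matching}, ray $i$ bounces at
most $4$ times on the way, and ends in column
\[
(\rev\cdot\tau'\cdot\rev\cdot\sigma)(i)=(\tau\cdot\sigma)(i)=\pi^{-1}(i).
\]
So the tangle performs $\pi$, and by \eqref{count} each path has at most $5$
moves.
\end{proof}

To obtain the depth bound mentioned in the introduction, note that each
component of the union of the matchings is a path or an even cycle. By
exchanging the colours on some components, we can therefore use each colour at
most $\lceil n/2\rceil$ times. Then $\max h-\min h\le\lceil n/2\rceil$. All
swaps occur at integer times strictly between $\min h$ and
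$\max h^{**}=\max h+2n$, so the depth is at most $2n+\lceil n/2\rceil-1<5n/2$.

\section{Linear total moves}\label{s:total}

When only the total matters, a single reverser is enough.

\begin{proof}[Proof of Theorem~\ref{total}]
Let $h(x)$ be $1$ for even $x$ and $0$ for odd $x$. The swaps of the reverser
below $h$ occur at times in $\{1,\ldots,n\}$. List them in order of time,
breaking ties arbitrarily, and let $r_k$ be the transposition $(i\,j)$ if
tracks $i$ and $j$ cross at the $k$th swap. By Lemma~\ref{reverser}, every
transposition appears in this list.

Start with $\rho=\pi\cdot\rev$, and go through the list. Whenever the two
elements exchanged by $r_k$ lie in the same cycle of the current $\rho$,
delete the $k$th swap and replace $\rho$ by $r_k\cdot\rho$. This splits that
cycle in two and separates the two elements. Cycles never merge, so at the end
every pair is separated, and $\rho=\id$. If the deleted swaps have indices
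$k_1<\cdots<k_m$, we thus have
\[
r_{k_m}\cdots r_{k_1}=\rev\cdot\pi^{-1}.
\]
Moreover $m\le n-1$, because each deletion adds a cycle.

In the resulting tangle, a ray follows the tracks, changing track at each
deleted swap that it meets. So ray $i$ finishes on track
$(r_{k_m}\cdots r_{k_1})(i)=\rev(\pi^{-1}(i))$, which ends in column
$\pi^{-1}(i)$. Hence the tangle performs $\pi$. Between the cuts, the rays
share the $n$ wall bounces of the tracks, and have two more bounces at each
deleted swap. Summing \eqref{count} gives at most $n+n+2m\le4n-2$ moves.
\end{proof}

\section*{Open problems}

The following questions from \cite{moves} are not settled by our arguments.

\begin{enumerate}
\item Can the constant $5$ in Theorem~\ref{five} be lowered? It is shown in
\cite{moves} that it cannot be less than $3$.
\item Do $O(n)$ moves suffice if no two paths may cross more than once? Both
of our constructions can produce repeated crossings.
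\end{enumerate}

\end{document}
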